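\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\Str}{\mathcal{O}}
\newcommand{\Taut}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\title{On tensor powers of Procesi bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The Procesi bundle on the Hilbert scheme of $n$ points in $\C^2$ and its tensor square have no higher
cohomology, by theorems of Haiman and of Boixeda Alvarez--Losev. We show that the vanishing stops at
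the square. For every $m$ and all large $n$, the tensor cube twisted by $\Str(m)$ has higher cohomology,
and the degrees where this happens are unbounded. We then prove that the smallest twist making all
tensor powers acyclic grows linearly: it lies between $n/2-2\sqrt{2n}$ and $n-3$. As an application,
the analog of Haiman's polygraph theorem fails for the triple fiber product of $\C^{2n}$ over
$\C^{2n}/S_n$. The cohomology classes come from intersections of osculating Schubert varieties.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Vanishing theorems}
Let $H_n$ be the Hilbert scheme of $n$ points in $\C^2$, let $V_n:=(\C^2)^{\oplus n}$, and let
$\rho:H_n\to V_n/S_n$ be the Hilbert--Chow morphism. We write $\Taut_n$ for the tautological bundle,
whose fiber at an ideal $I$ is $\C[x,y]/I$, and $\Str(1)$ for its determinant. The reduced fiber product
$IH_n$ of $H_n$ and $V_n$ over $V_n/S_n$ has a finite projection $\eta$ to $H_n$. Haiman's $n!$ theorem,
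\cite{H1}, says that $\Pro_n:=\eta_*\Str_{IH_n}$ is a vector bundle of rank $n!$. This is the
{\it Procesi bundle}. It contains $\Str$, $\Str(1)$ and $\Taut_n$ as direct summands.

Many applications of $\Pro_n$ depend on replacing an Euler characteristic, which is computable in terms
of Macdonald polynomials, by a space of sections. Call a sheaf {\it acyclic} if its higher cohomology
vanishes. The following is known.

\begin{Thm}\label{Thm:known}
Let $n\geqslant 1$.
\begin{enumerate}
\item The bundles $\Pro_n\otimes\Taut_n^{\otimes l}$, $l\geqslant 0$, are acyclic.
\item The bundles $\Pro_n^{\otimes 2}(m)$, $m\geqslant -1$, are acyclic.
\item The multiplication map $\Gamma(\Pro_n)\otimes\Gamma(\Pro_n)\to\Gamma(\Pro_n^{\otimes 2})$ is surjective.
\end{enumerate}
\end{Thm}

Part (1) is Haiman's vanishing theorem, \cite{H2}, which leads to the character formula for diagonal
harmonics. Since $\Pro_n(-1)\cong\Pro_n^*$, the case $m=-1$ of (2) belongs to the derived McKay
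correspondence, \cite{BKR,H2}. The rest of (2), as well as (3), is due to Boixeda Alvarez and Losev,
\cite[Sections 3 and 7]{BL}.

For $m\geqslant 0$, all the bundles in (1) and (2) are summands of tensor powers of $\Pro_n$. This
suggests a common generalization: is every $\Pro_n^{\otimes k}$ acyclic, at least after a twist that does
not depend on $n$? In this paper we answer this question.

\subsection{Related developments}
Bezrukavnikov and Kaledin, \cite{BK}, constructed $\Pro_n$ by quantization in positive characteristic, and
in their approach the acyclicity of $\Pro_n^*\otimes\Pro_n$ is built in. Losev, \cite{L}, quantized the
nested Hilbert scheme and recovered in this way Haiman's inductive formula for $\Pro_n$, together with a weak
form of the $n!$ theorem. His aim was a conceptual explanation of the results that Haiman derived from the
{\it polygraph theorem}, \cite[Theorem 4.1]{H1}, a freeness statement for the coordinate ring of a subspace
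arrangement. The vanishing in \cite{BL} also relies on quantization in positive characteristic. These
methods deal with bimodules, and so with two copies of $\Pro_n$. Our results show that the restriction to two
copies is forced by the geometry.

There are good reasons to consider more copies. Up to a sign, the equivariant Euler characteristic of
$\Pro_n^{\otimes k}(-1)$ is the degree $n$ term of the genus zero $k$-point function of Hausel, Letellier and
Rodriguez-Villegas, \cite{HLRV}, see \cite{CDDP}. This function is related to character varieties of the sphere
with $k$ punctures, which become interesting at $k=3$. The case $k=3$ also describes the tensor product
of sheaves on $H_n$ under the McKay equivalence. For tensor products of tautological bundles the
corresponding problem was studied by Scala, \cite{S}, and Krug, \cite{K}, on the basis of Haiman's theorem.

\subsection{Results and ideas of proof}
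Our first result says that no fixed twist makes the cube acyclic.

\begin{Thm}\label{Thm:cube}
Let $m\geqslant -1$, $i\geqslant 1$ and $n\geqslant 2\left((m+2)^2+i\right)^2$. Then
$$H^j(H_n,\Pro_n^{\otimes 3}(m))\neq 0\quad\text{for some } j\geqslant i.$$
Consequently, for $k\geqslant 1$ and $m\in\Z$, the bundles $\Pro_n^{\otimes k}(m)$ are acyclic for all $n$
if and only if $k\leqslant 2$ and $m\geqslant -1$.
\end{Thm}

For example, $\Pro_n^{\otimes 3}$ is not acyclic for $n\geqslant 50$, and $\Pro_n^*\otimes\Pro_n^{\otimes 2}$
is not acyclic for $n\geqslant 8$.

Next we fix $n$ and let $k$ vary. Let $m_n$ be the least $m$ such that $\Pro_n^{\otimes k}(m)$ is acyclic
for all $k\geqslant 0$. Every larger $m$ has the same property, because $\Str(1)$ is a summand of $\Pro_n$.
Although $\Pro_n$ has rank $n!$, the number $m_n$ turns out to be of order $n$.

\begin{Thm}\label{Thm:linear}
Let $m\geqslant -1$ and $i\geqslant 1$.
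\begin{enumerate}
\item If $i+m\geqslant n-2$, then $H^i(H_n,\Pro_n^{\otimes k}(m))=0$ for all $k\geqslant 0$.
\item Let $a,b\geqslant 2$, $n\geqslant\binom{a+b}{2}+b$ and $k>ab$. If $i+m\leqslant ab-a-b$, then
$H^j(H_n,\Pro_n^{\otimes k}(m))\neq 0$ for some $j\geqslant i$.
\end{enumerate}
In particular, $n/2-2\sqrt{2n}<m_n\leqslant n-3$ for all $n\geqslant 8$.
\end{Thm}

Together, the two theorems have an elementary consequence. Consider the arrangement
$$\{(z,w_2z,\ldots,w_kz)\mid z\in V_n,\ w_2,\ldots,w_k\in S_n\}\subset V_n^k,$$
a union of components of one of Haiman's polygraphs. Let $R_{n,k}$ be its reduced coordinate ring, viewed as a
module over $\C[\underline{y}]=\C[y_1,\ldots,y_n]$ via the first copy of $V_n$. The module $R_{n,2}$ is
free. This was conjectured by Carlsson and Mellit, \cite{CM}, and proved in \cite{BL}.

\begin{Cor}\label{Cor:polygraph}
If $k\geqslant 3$ and $n\geqslant 50$, then $R_{n,k}$ is not free over $\C[\underline{y}]$.
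\end{Cor}

Let us explain where the cohomology comes from. A linear form $\ell$ on $\C^2$ gives $n$ commuting
endomorphisms of $\Pro_n$. The isotypic parts of the quotient by their images are sheaves with lagrangian
support, and they have left resolutions built from summands of $\Pro_n$. Now $H_n$ contains Grassmannians of
homogeneous ideals, and our sheaves meet these Grassmannians along Schubert varieties for the osculating
flag determined by $\ell$. The key point is to use a {\it different} form $\ell$ in each of the $k$ tensor
factors. The top cohomology of an intersection of $k$ Schubert varieties then obstructs the acyclicity of
$\Pro_n^{\otimes k}(m)$. For $k=2$ the intersection is a Richardson variety. For $k=3$ its dualizing sheaf can
be an arbitrarily high power of $\Str(1)$.

The relation between Jordan types of linear forms and osculating Schubert cells was studied by Iarrobino
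and Yam\'eogo, \cite{IY}. That three Schubert conditions can cut out curves of arbitrarily high genus was shown
by Gillespie and Levinson, \cite{GL}. We use a different family of examples, in which the dualizing sheaf is explicit.

Several questions remain open. We do not determine the limit of $m_n/n$, nor the smallest $n$ for which
$\Pro_n^{\otimes 3}$ has higher cohomology. We also do not know whether the bundles
$\Pro_n^{\otimes 2}\otimes\Taut_n^{\otimes l}$ are always acyclic.

\subsection{Conventions and notation}
The base field is $\C$. We often write $\Pro$ for $\Pro_n$, and $H^i(\mathcal{F})$ for $H^i(H_n,\mathcal{F})$.
We also use the following notation.
\begin{itemize}
\item $\m:=(x,y)\subset\C[x,y]$, and $S^d$ is the space of forms of degree $d$ in $x,y$.
\item $x_1,y_1,\ldots,x_n,y_n$ are the coordinates on $V_n$, and $T\subset\operatorname{GL}_2$ is the diagonal torus.
\item $\mu'$ is the transpose of a partition $\mu$, $S_\mu\subset S_n$ is the Young subgroup, and
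$\leqslant$ is the dominance order.
\item $\omega_Y$ is the dualizing sheaf of a Cohen--Macaulay scheme $Y$.
\end{itemize}

\section{Preliminaries}
\subsection{Procesi bundle}
We recall some standard facts. All the objects involved are $\operatorname{GL}_2$-equivariant.
\begin{itemize}
\item[(P1)] The variety $IH_n\subset H_n\times V_n$ is Cohen--Macaulay and is flat over both $H_n$ and
$\Spec\C[\underline{y}]$, \cite[Theorem 3.1, Section 3.8]{H1}. The bundle $\Pro$ is generated by
$\Gamma(\Pro)=\C[V_n]$.
\item[(P2)] The invariant and the sign parts of $\Pro$ are $\Str$ and $\Str(1)$, and $\Pro^*\cong\Pro(-1)$, \cite{H1}.
\item[(P3)] The functor $R\Gamma(\Pro\otimes\bullet)$ is an equivalence from $D^b(\operatorname{Coh}H_n)$ to the bounded
derived category of finitely generated $\C[V_n]\#S_n$-modules. It sends $\Pro^*$ to the free module of
rank one, \cite{BKR,H2}.
\item[(P4)] The fibers of the projective morphism $\rho$ have dimension at most $n-1$, \cite{Br}. So
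$H^i(\mathcal{F})=0$ for all coherent $\mathcal{F}$ and all $i\geqslant n$.
\item[(P5)] Let $p=\sum_c n_cp_c\in V_n/S_n$, where the points $p_c\in\C^2$ are distinct. After base change
to the completed local ring at $p$, the scheme $H_n$ is identified with the base change of $\prod_c H_{n_c}$ to the
completed local ring of $\prod_c V_{n_c}/S_{n_c}$ at $0$. Under this identification, $\Str(1)$ becomes
$\boxtimes_c\Str(1)$, and $\Pro_n$ becomes a direct sum of copies of $\boxtimes_c\Pro_{n_c}$, see
\cite[Lemma 3.3.1]{H1}.
\end{itemize}
Recall also that $H_2=T^*\mathbb{P}^1\times\C^2$ and $\Pro_2=\Str\oplus\Str(1)$.

\begin{Lem}\label{Lem:Kunneth}
The point $p=\sum_c n_cp_c$ lies in the support of $H^j(\Pro_n^{\otimes k}(m))$ if and only if one can write
$j=\sum_c j_c$ with $H^{j_c}(H_{n_c},\Pro_{n_c}^{\otimes k}(m))\neq 0$ for all $c$. In particular,
$H^j(H_n,\Pro_n^{\otimes k}(m))\neq 0$ implies $H^j(H_{n+1},\Pro_{n+1}^{\otimes k}(m))\neq 0$.
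\end{Lem}
\begin{proof}
A nonzero finitely generated graded $\C[V_{n_c}]^{S_{n_c}}$-module has $0$ in its support. So the first claim
follows from (P5), flat base change and the K\"unneth formula. For the second, apply the first to
$np_1+p_2$.
\end{proof}

\subsection{Jordan strata}
Let $\ell$ be a nonzero linear form in $x,y$. Let $Z(\ell)\subset H_n$ be the closed subset of those $I$
for which $\ell$ is nilpotent in $A:=\C[x,y]/I$. For a partition $\mu$ of $n$, set
\begin{align*}
Z_\mu(\ell)&:=\{I\in Z(\ell)\mid \dim A/\ell^kA=\mu_1+\ldots+\mu_k\text{ for all }k\},\\
Z_{\geqslant\mu}(\ell)&:=\{I\in Z(\ell)\mid \dim A/\ell^kA\geqslant\mu_1+\ldots+\mu_k\text{ for all }k\},
\end{align*}
with reduced scheme structures. So $I\in Z_\mu(\ell)$ means that $\ell$ has Jordan type $\mu'$ on $A$. The set
$Z_{\geqslant\mu}(\ell)=\bigsqcup_{\nu\geqslant\mu}Z_\nu(\ell)$ is closed. Let
$Z^0_\mu(\ell)\subset Z_\mu(\ell)$ consist of the ideals supported at $\mu_1$ distinct points. The next lemma is
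well known.

\begin{Lem}\label{Lem:strata}
The variety $Z_\mu(\ell)$ is irreducible of dimension $n$, and $Z_\mu^0(\ell)$ is open and dense in it. For
$I\in Z^0_\mu(\ell)$, the algebra $A/\ell A$ is reduced, and the local factors of $A$ are
$\C[\ell]/(\ell^{\mu'_c})$, $c=1,\ldots,\mu_1$.
\end{Lem}
\begin{proof}
We may take $\ell=y$. Fix a nilpotent $n\times n$ matrix $Y$ of Jordan type $\mu'$, and let $\mathfrak{z}$
be its centralizer. The pairs $(X,v)\in\mathfrak{z}\times\C^n$ with $\C[X,Y]v=\C^n$ form an open subset.
It maps onto $Z_\mu(y)$, and the fibers are free orbits of the group of units in $\mathfrak{z}$. This gives the
irreducibility and the dimension. The support of $A$ is that of $A/yA$. So it has at most $\mu_1$ points, with
equality exactly when $A/yA$ is reduced. This is an open condition, and it says that $y$ generates each local
factor of $A$. It holds for $\bigcap_c(x-c,y^{\mu'_c})$.
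\end{proof}

\subsection{Osculating Schubert varieties}\label{SS_Schubert}
Fix $a,b\geqslant 1$ and set
\begin{equation}\label{eq:dn}
d:=a+b-1,\qquad n:=\binom{a+b}{2}+b,\qquad \delta:=(d,d-1,\ldots,1,0).
\end{equation}
Let $\Gr$ be the Grassmannian of $a$-dimensional subspaces $U\subset S^d$. The map
$U\mapsto U\oplus\m^{d+1}$ identifies $\Gr$ with the closed subscheme of $H_n$ given by
$\m^{d+1}\subset I\subset\m^d$. The bundle $\Str(1)$ restricts to the Pl\"ucker line bundle, and
$\omega_{\Gr}=\Str(-a-b)$.

A nonzero linear form $\ell$ defines the {\it osculating flag} $F^k(\ell):=\ell^kS^{d-k}$,
$0\leqslant k\leqslant d+1$, where $F^{d+1}(\ell)=0$. For $\epsilon\in\{0,1\}^{d+1}$ with sum $b$, we
have the reduced Schubert variety
$$\Omega_\epsilon(\ell):=\{U\mid\dim S^d/(U+F^k(\ell))\geqslant\epsilon_1+\ldots+\epsilon_k\text{ for all }k\}.$$
Its dense cell is obtained by replacing the inequalities with equalities. For $I=U\oplus\m^{d+1}$, we have
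$$\dim A/\ell^kA=\delta_1+\ldots+\delta_k+\dim S^d/(U+F^k(\ell)).$$
So the dense cell of $\Omega_\epsilon(\ell)$ is $\Gr\cap Z_{\delta+\epsilon}(\ell)$. We will use two
classical results.
\begin{itemize}
\item[(S1)] If the forms $\ell^{(1)},\ldots,\ell^{(k)}$ are pairwise non-proportional, then the codimension in $\Gr$ of every
component of $\bigcap_u\Omega_{\epsilon^{(u)}}(\ell^{(u)})$ is the sum of the codimensions of the
$\Omega_{\epsilon^{(u)}}(\ell^{(u)})$. This is \cite[Theorem 2.3]{EH}.
\item[(S2)] Let $\mathcal{U}\to\mathcal{V}$ be a map of rank $r$ bundles on a smooth variety $X$, and let
$1\leqslant s\leqslant r$. Suppose that the subscheme $Y$ defined by the minors of size $r-s+1$ has pure codimension
$s^2$. Then $Y$ is Cohen--Macaulay, and $\omega_Y$ is the restriction of
$\omega_X\otimes(\det\mathcal{U}^*\otimes\det\mathcal{V})^{\otimes s}$. For the generic $r\times r$ matrix, $Y$ is
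reduced. This follows from the Lascoux resolution, \cite[Section 6.1]{W}.
\end{itemize}

\section{Lagrangian quotients of the Procesi bundle}
In this section we construct sheaves that have left resolutions built from $\Pro$ and that surject onto
structure sheaves of Schubert varieties. We then deduce a criterion for nonvanishing.

\subsection{Sheaves $\E_\mu(\ell)$}
A nonzero linear form $\ell$ gives functions $\ell_i:=\ell(x_i,y_i)$ on $IH_n$. By (P1), the Koszul complex
$\Pro\otimes\Lambda^\bullet\C^n$ of $\ell_1,\ldots,\ell_n$ is a resolution of
$\Pro/(\ell_1,\ldots,\ell_n)\Pro$. The group $S_n$ acts on this complex $\Str_{H_n}$-linearly. For a partition $\mu$ of $n$,
let $\K_\mu(\ell)$ be the direct summand on which $S_\mu$ acts by the sign character. This is a complex in degrees
$-n,\ldots,0$, and each of its terms is a summand of a finite direct sum of copies of $\Pro$. Its only cohomology
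sheaf is in degree $0$, and we denote it by $\E_\mu(\ell)$.

The next lemma is a geometric form of the triangularity of Macdonald polynomials, compare with
\cite{H1,BF}.

\begin{Lem}\label{Lem:support}
The support of $\E_\mu(\ell)$ is contained in $Z_{\geqslant\mu}(\ell)$.
\end{Lem}
\begin{proof}
The sheaf $\E_\mu(\ell)$ has a locally free resolution of length $n$, so all components of its support have
codimension at most $n$. The support lies in $Z(\ell)$. By Lemma \ref{Lem:strata}, it is therefore a union
of closures of strata $Z_\nu(\ell)$. It remains to show that if the fiber of $\E_\mu(\ell)$ at some
$I\in Z^0_\nu(\ell)$ is nonzero, then $\nu\geqslant\mu$.

As $IH_n$ is reduced, each of its $n$ projections to $H_n\times\C^2$ factors through the universal
subscheme. So the fiber $\Pro_I$ is a quotient of the algebra $A^{\otimes n}$. Hence
$\Pro_I/(\ell_1,\ldots,\ell_n)$ is a quotient of $(A/\ell A)^{\otimes n}$, a product of copies of $\C$.
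We conclude that it is the algebra of functions on the set $\eta^{-1}(I)=S_n/S_{\nu'}$.

The stabilizers in $S_\mu$ of points of this set are generated by transpositions. So the sign character of $S_\mu$ can
occur only if some stabilizer is trivial. In that case there is a matrix of zeros and ones with row sums $\mu$
and column sums $\nu'$. Summing its first $k$ rows, we get
$$\mu_1+\ldots+\mu_k\leqslant\sum_c\min(k,\nu'_c)=\nu_1+\ldots+\nu_k.$$
This is the required inequality.
\end{proof}

\begin{Lem}\label{Lem:surjection}
In the setting of Section \ref{SS_Schubert}, there is an epimorphism
$\E_{\delta+\epsilon}(\ell)\twoheadrightarrow\Str_{\Omega_\epsilon(\ell)}$.
\end{Lem}
\begin{proof}
We may take $\ell=y$. Set $\mu:=\delta+\epsilon$ and $\Omega:=\Omega_\epsilon(y)$. Let $B_1,B_2,\ldots$ be
the orbits of $S_\mu$ on $\{1,\ldots,n\}$, with $|B_j|=\mu_j$.

{\it Step 1}. Over $Z_\mu(y)$, the spaces $y^{j-1}A/y^jA$ form a vector bundle of rank $\mu_j$. Let $f_j(t)$ be the
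characteristic polynomial of $x$ on this bundle. Define a subscheme $W\subset Z_\mu(y)\times V_n$ by
$$y_1=\ldots=y_n=0,\qquad\prod_{i\in B_j}(t-x_i)=f_j(t)\quad\text{for all }j.$$
The projection $W\to Z_\mu(y)$ is a base change of $\C^n\to\C^n/S_\mu$, so it is finite and flat.

We claim that $W$ is a subscheme of $IH_n$. Let $I\in Z_\mu^0(y)$ have multiplicity $\mu'_c$ at the point $(t_c,0)$.
Then $f_j(t)$ is the product of the factors $t-t_c$ with $\mu'_c\geqslant j$. Its roots are simple, so $W$ is \'etale over
$Z_\mu^0(y)$. Moreover, at each point of $W$ over $I$, the value $t_c$ occurs exactly $\mu'_c$ times among the $x_i$.
So this point lies in $IH_n$. By flatness and Lemma \ref{Lem:strata}, $W$ is reduced, and its part over
$Z^0_\mu(y)$ is dense. The claim follows.

{\it Step 2}. Let $C_\mu$ be the quotient of $\C[V_n]$ by the ideal generated by the $y_i$ and by the
$S_\mu$-invariant polynomials in the $x_i$ without constant term. As an $S_\mu$-module, $C_\mu$ is the regular
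representation. If $I$ lies in the dense cell of $\Omega$, then $I\in Z_\mu(y)$ and $f_j(t)=t^{\mu_j}$. So the fiber
of $W$ over $I$ is $\Spec C_\mu$. By Step 1, the map $\C[V_n]\to C_\mu$ factors through $\Pro_I$.

Thus the map from the kernel of $\C[V_n]\otimes\Str_{H_n}\twoheadrightarrow\Pro$ to the trivial bundle
$C_\mu\otimes\Str_\Omega$ vanishes at every point of the dense cell. Since $\Omega$ is reduced, this map is zero.
We obtain an $S_\mu$-equivariant epimorphism
$\Pro/(y_1,\ldots,y_n)\Pro\twoheadrightarrow C_\mu\otimes\Str_\Omega$. It remains to take the sign parts.
\end{proof}

\subsection{A criterion for nonvanishing}
We keep the setting of Section \ref{SS_Schubert}.

\begin{Prop}\label{Prop:criterion}
Suppose that the forms $\ell^{(u)}$ and the vectors $\epsilon^{(u)}$, $u=1,\ldots,k$, satisfy
\begin{equation}\label{eq:confine}
\bigcap_{u=1}^kZ_{\geqslant\delta+\epsilon^{(u)}}(\ell^{(u)})\subset\Gr\quad\text{as sets}.
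\end{equation}
Let $i$ be the dimension of the scheme-theoretic intersection $\bigcap_u\Omega_{\epsilon^{(u)}}(\ell^{(u)})$.
If this intersection has a closed subscheme $Y$ with $H^i(Y,\Str_Y(m))\neq 0$, then
$H^j(\Pro_n^{\otimes k}(m))\neq 0$ for some $j\geqslant i$.
\end{Prop}
\begin{proof}
Consider the bounded complex of vector bundles
$$\K:=\Str(m)\otimes\bigotimes_{u=1}^k\K_{\delta+\epsilon^{(u)}}(\ell^{(u)}).$$
It sits in nonpositive degrees, and it is exact wherever one of its factors is exact. By Lemma
\ref{Lem:support} and (\ref{eq:confine}), its cohomology sheaves $\mathcal{H}^q$ are supported on
$\bigcap_u\Omega_{\epsilon^{(u)}}(\ell^{(u)})$. Coherent sheaves with this support have no cohomology in degrees above
$i$. Hence the functor $H^i$ is right exact on them, and the hypercohomology $\mathbb{H}^i(\K)$ equals $H^i(\mathcal{H}^0)$.

The sheaf $\mathcal{H}^0=\Str(m)\otimes\bigotimes_u\E_{\delta+\epsilon^{(u)}}(\ell^{(u)})$ surjects onto $\Str_Y(m)$ by Lemma
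\ref{Lem:surjection}. So $\mathbb{H}^i(\K)\neq 0$. It follows that $H^{i+q}(\K^{-q})\neq 0$ for some
$q\geqslant 0$. But $\K^{-q}$ is a summand of a direct sum of copies of $\Pro^{\otimes k}(m)$.
\end{proof}

\section{Nonvanishing}
We apply Proposition \ref{Prop:criterion} to two families of Schubert problems.

\subsection{Three factors}
\begin{Prop}\label{Prop:three}
Let $m\geqslant -1$ and $i\geqslant 1$. Set $s:=m+2$, $r:=s^2+i$ and $n:=2r^2$. Then
$H^j(\Pro_n^{\otimes 3}(m))\neq 0$ for some $j\geqslant i$.
\end{Prop}
\begin{proof}
Take $a=b=r$. Then $d=2r-1$, and $n$ agrees with (\ref{eq:dn}). Set
$$\epsilon:=(0,1,0,1,\ldots,0,1),\qquad\zeta:=(0^{r-s},1^s,0^s,1^{r-s}),$$
where the exponents denote repetition. Our three Schubert varieties are $\Omega_\epsilon(y)$,
$\Omega_\epsilon(x)$ and $\Omega_\zeta(x+y)$.

{\it Step 1}. We show that the first two conditions already imply (\ref{eq:confine}). Set
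$$\mu:=\delta+\epsilon=(2r-1,2r-1,2r-3,2r-3,\ldots,1,1).$$
Note that $\mu'=\delta+(1,0,1,0,\ldots,1,0)$. The set
$\Sigma:=Z_{\geqslant\mu}(y)\cap Z_{\geqslant\mu}(x)$ is closed and $T$-stable, and it consists of ideals
supported at the origin.

Consider a monomial ideal in $\Sigma$. Let $\nu_j$ be the number of monomials $x^ey^{j-1}$ outside it. Then
$\nu\geqslant\mu$ and $\nu'\geqslant\mu$, that is, $\mu\leqslant\nu\leqslant\mu'$. So $\nu$ has at most $2r$
parts, and the $k$th partial sum of $\nu-\delta$ lies between $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ for
$k\leqslant 2r$. Hence all entries of $\nu-\delta$ are $0$ or $1$, which means that our ideal lies in $\Gr$.

Now let $I\in\Sigma$ be arbitrary. Pass to the ideal of lowest degree forms of $I$, and then to a monomial initial
ideal of the latter. Both operations are limits under one-parameter subgroups of $T$, so they preserve $\Sigma$. They also
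preserve the numbers $\dim\C[x,y]/(I+\m^e)$. For $e=d$ and $e=d+1$ we conclude that these numbers are $\binom{d+1}{2}$
and $n$. So $\m^{d+1}\subset I\subset\m^d$, as required.

{\it Step 2}. Write $S^d=L_1\oplus\ldots\oplus L_r$, where $L_c:=x^{2r-2c}y^{2c-2}S^1$. Then
$$F^{2c}(y)=L_{c+1}\oplus\ldots\oplus L_r,\qquad F^{2r-2c}(x)=L_1\oplus\ldots\oplus L_c.$$
In the definition of $\Omega_\epsilon$, the conditions with odd $k$ follow from those with even $k$. So
$U\in\Omega_\epsilon(y)\cap\Omega_\epsilon(x)$ if and only if, for every $c$, the intersections of $U$ with the two
subspaces above have dimensions at least $r-c$ and $c$, respectively. Since $\dim U=r$, this says that
$U=\bigoplus_cU_c$ for lines $U_c\subset L_c$. The reduced intersection is therefore
$X:=\prod_c\mathbb{P}(L_c)\cong(\mathbb{P}^1)^r$.

Let $h_c$ be the hyperplane class of the $c$th factor. The tautological subbundle restricts to
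$\mathcal{U}=\bigoplus_c\Str_X(-h_c)$. Hence $\det\mathcal{U}^*=\Str_X(1)$ and $\omega_X=\Str_X(-2)$.

{\it Step 3}. The variety $\Omega_\zeta(x+y)$ is given by the single condition that the map
$U\to S^d/F^r(x+y)$ between $r$-dimensional spaces has corank at least $s$. The frame bundle of the
tautological subbundle on $\Gr$ is open in $\operatorname{Hom}(\C^r,S^d)$, so it is smooth over
$\operatorname{Hom}(\C^r,S^d/F^r(x+y))$. By (S2), $\Omega_\zeta(x+y)$ has codimension $s^2$, and its ideal is
generated by the minors of size $r-s+1$.

Let $Y:=X\cap\Omega_\zeta(x+y)$, a scheme-theoretic intersection. This is a closed subscheme of the intersection
of our three Schubert varieties, with the same underlying set. By (S1), applied to the first two of them
and then to all three, each component of $Y$ has codimension $s^2$ in $X$.

By the Porteous formula, the class of $Y$ is the Schur polynomial in $h_1,\ldots,h_r$ whose shape is the $s\times s$ square.
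The coefficient of $h_1\cdots h_{s^2}$ in this polynomial counts standard tableaux, so the class is nonzero. Thus $Y$ is
nonempty, of pure dimension $r-s^2=i$. By (S2), $Y$ is Cohen--Macaulay with
$$\omega_Y=\Str_Y(s-2)=\Str_Y(m).$$
Serre duality gives $H^i(Y,\Str_Y(m))\cong H^0(Y,\Str_Y)^*\neq 0$, and Proposition \ref{Prop:criterion} applies.
\end{proof}

\begin{Ex}
For $m=-1$ and $i=1$, the scheme $Y$ is a conic in $\mathbb{P}^1\times\mathbb{P}^1\subset H_8$. For $m=0$ and $i=1$,
it is a curve with trivial dualizing sheaf in $(\mathbb{P}^1)^5\subset H_{50}$.
\end{Ex}

\subsection{Many factors}
\begin{Prop}\label{Prop:many}
Let $a,b\geqslant 2$, $n=\binom{a+b}{2}+b$ and $k=ab+1$. Suppose that $m\geqslant -1$, $i\geqslant 1$ and
$i+m\leqslant ab-a-b$. Then $H^j(\Pro_n^{\otimes k}(m))\neq 0$ for some $j\geqslant i$.
\end{Prop}
\begin{proof}
Choose pairwise non-proportional forms $\ell^{(1)},\ldots,\ell^{(k)}$. For $u\leqslant ab-i$, set
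$\epsilon^{(u)}:=(0^{a-1},1,0,1^{b-1})$. The corresponding Schubert variety is a hyperplane section of $\Gr$. For the
remaining $u$, set $\epsilon^{(u)}:=(0^a,1^b)$. The corresponding Schubert variety is $\Gr$ itself.

Let $I$ lie in the left hand side of (\ref{eq:confine}). The partition $\delta+\epsilon^{(u)}$ has at most
$d+1$ parts, so $(\ell^{(u)})^{d+1}\in I$. Since $k\geqslant d+2$, these powers span $S^{d+1}$, and hence
$\m^{d+1}\subset I$. Next, the first part of $\delta+\epsilon^{(u)}$ is at least $d$, so
$I\subset(\ell^{(u)})+\m^d$. Therefore a homogeneous component of degree less than $d$ of an element of $I$ is divisible by
all $k$ forms, and so is zero. Thus $I\subset\m^d$, and (\ref{eq:confine}) holds.

By (S1), the intersection $Y$ of our Schubert varieties is a complete intersection of $ab-i$ hyperplane sections in
$\Gr$. It has dimension $i$, and $\omega_Y=\Str_Y(ab-i-a-b)$. So $H^i(Y,\Str_Y(m))$ is dual to
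$H^0(Y,\Str_Y(ab-a-b-i-m))$, which is nonzero. Now apply Proposition \ref{Prop:criterion}.
\end{proof}

\section{Vanishing and freeness}
\subsection{Large twists}
Here we prove (1) of Theorem \ref{Thm:linear}. Choose a finite dimensional subspace $M\subset\C[V_n]$ that
generates $\C[V_n]$ over $\C[V_n]^{S_n}$. By (P1), we get an exact sequence of vector bundles
\begin{equation}\label{eq:syzygy}
0\to\mathcal{N}\to M\otimes\Str\to\Pro\to 0.
\end{equation}

\begin{Lem}\label{Lem:syzygy}
The bundle $\mathcal{N}$ has a finite left resolution whose terms are summands of finite direct sums of
copies of $\Pro(-1)$.
\end{Lem}
\begin{proof}
Tensor (\ref{eq:syzygy}) with $\Pro$. By Theorem \ref{Thm:known}, the bundles $\Pro$ and $\Pro^{\otimes 2}$ are
acyclic, and $M\otimes\Gamma(\Pro)\to\Gamma(\Pro^{\otimes 2})$ is surjective. So $\Pro\otimes\mathcal{N}$ is
acyclic. In other words, the equivalence in (P3) sends $\mathcal{N}$ to a module. The algebra $\C[V_n]\#S_n$ has finite
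homological dimension, so this module has a finite resolution by finitely generated projective modules. Apply the
inverse equivalence to this resolution, and use $\Pro^*\cong\Pro(-1)$.
\end{proof}

\begin{Prop}\label{Prop:vanishing}
If $m\geqslant -1$, $i\geqslant 1$ and $i+m\geqslant n-2$, then $H^i(\Pro_n^{\otimes k}(m))=0$ for all $k\geqslant 0$.
\end{Prop}
\begin{proof}
The case $k=0$ follows from (2) of Theorem \ref{Thm:known}, because $\Str(m)$ is a summand of
$\Pro^{\otimes 2}(m)$. We use induction on $m$ and, for fixed $m$, on $k$.

Let $m=-1$, so that $i\geqslant n-1$. By (P4), the functor $H^i$ is right exact. The bundle
$\Pro^{\otimes k}(-1)$ is a quotient of a direct sum of copies of $\Str(-1)$, and the claim follows from the case $k=0$.

Now let $m\geqslant 0$ and $k\geqslant 1$. Set $\mathcal{F}:=\Pro^{\otimes(k-1)}(m)$. From (\ref{eq:syzygy}) we get an exact
sequence
$$M\otimes H^i(\mathcal{F})\to H^i(\Pro^{\otimes k}(m))\to H^{i+1}(\mathcal{N}\otimes\mathcal{F}).$$
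The first term vanishes by the induction on $k$. By Lemma \ref{Lem:syzygy}, $\mathcal{N}\otimes\mathcal{F}$ has a finite
left resolution by summands of direct sums of copies of $\Pro^{\otimes k}(m-1)$. By the induction on $m$, the latter bundle has
no cohomology in degrees $\geqslant i+1$. So the last term vanishes as well.
\end{proof}

\subsection{Freeness implies vanishing}
The next proposition is in the spirit of Haiman's deduction of his vanishing theorem from the polygraph theorem, \cite{H2}.

\begin{Prop}\label{Prop:free}
If $R_{n,k}$ is free over $\C[\underline{y}]$, then $\Pro_n^{\otimes k}$ is acyclic.
\end{Prop}
\begin{proof}
We let $\C[V_n]$ act on $\Pro^{\otimes k}$ through the first factor and write $H^i$ for $H^i(\Pro^{\otimes k})$.

{\it Step 1}. We show that $H^0=R_{n,k}$. The $k$-fold fiber power of $IH_n$ over $H_n$ is flat and generically
\'etale over $H_n$, hence reduced. Its image in $V_n^k$ is our arrangement. So $R_{n,k}$ is the image of the
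multiplication map $\Gamma(\Pro)^{\otimes k}\to H^0$.

This map is surjective for $n\leqslant 2$, because the algebra
$\bigoplus_{e\geqslant 0}\Gamma(T^*\mathbb{P}^1,\Str(e))$ is generated in degrees $0$ and $1$. By (P5), for
general $n$ its cokernel is supported on the locus where three of the $n$ points coincide. So $R_{n,k}$ and $H^0$ have the
same localizations at all primes of height at most $1$ in $\C[\underline{y}]$. A free module is the intersection of these
localizations, and $H^0$ is torsion free. Therefore $H^0=R_{n,k}$.

{\it Step 2}. Assume that $\Pro^{\otimes k}$ is not acyclic. Let $\p\subset\C[\underline{y}]$ be a prime of the least height $e$
such that $H^i_\p\neq 0$ for some $i\geqslant 1$, and take the least such $i$. Then every element of $H^i_\p$ is killed by a
power of $\p$. We claim that $i\geqslant e-1$.

Let $\kappa$ be the residue field of $\p$, and set $C:=R\Gamma(\Pro^{\otimes k})_\p$. By (P1), a \v{C}ech complex computing $C$
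consists of flat $\C[\underline{y}]_\p$-modules. So $C\otimes^L\kappa$ has no cohomology in negative degrees. By Step 1,
$H^0_\p$ is flat. Hence $(\tau_{>0}C)\otimes^L\kappa$ has no cohomology in degrees below $-1$. On the other hand, its
cohomology in degree $i-e$ is $\operatorname{Tor}_e(H^i_\p,\kappa)$. This is the socle of $H^i_\p$, which is nonzero. The claim
follows.

{\it Step 3}. The $\C[V_n]$-module $H^i$ is finitely generated, and its support contains a prime $\mathfrak{P}$ with
$\mathfrak{P}\cap\C[\underline{y}]\subset\p$. A general point of the variety of $\mathfrak{P}$ consists of $s$ distinct
points of $\C^2$, with multiplicities $n_1,\ldots,n_s$. Then $\p$ contains $n-s$ linearly independent differences of the
variables $y_1,\ldots,y_n$. So $n-s\leqslant e$.

By Lemma \ref{Lem:Kunneth}, $i=\sum_ci_c$ with $H^{i_c}(H_{n_c},\Pro_{n_c}^{\otimes k})\neq 0$. Proposition
\ref{Prop:vanishing} for $m=0$ shows that, for each $c$, either $i_c=0$ or $i_c\leqslant n_c-3$. At least one $i_c$ is positive.
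So $i\leqslant\sum_c(n_c-1)-2\leqslant e-2$, which contradicts Step 2.
\end{proof}

\subsection{Proof of main results}
We use two observations throughout. Nonvanishing of $H^j(\Pro_n^{\otimes k}(m))$ persists when $n$ increases, by Lemma
\ref{Lem:Kunneth}. It also persists when $k$ increases, because $\Str$ is a summand of $\Pro_n$.

\begin{proof}[Proof of Theorem \ref{Thm:cube}]
The first claim follows from Proposition \ref{Prop:three}. It also rules out all pairs $(k,m)$ with $k\geqslant 3$ and
$m\geqslant -1$. If $m\leqslant -2$, then the summand $\Str(m)$ of $\Pro_2^{\otimes k}(m)$ has nonzero $H^1$. For
$k\leqslant 2$ and $m\geqslant -1$, the acyclicity follows from (2) of Theorem \ref{Thm:known}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:linear}]
Part (1) is Proposition \ref{Prop:vanishing}, and it gives $m_n\leqslant n-3$. Part (2) follows from Proposition
\ref{Prop:many}. Let $n\geqslant 8$ and $r:=\lfloor\sqrt{n/2}\rfloor\geqslant 2$. Apply (2) with $a=b=r$, $i=1$ and
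$m=r^2-2r-1$. We get
$$m_n\geqslant(r-1)^2-1>\left(\sqrt{n/2}-2\right)^2-1>n/2-2\sqrt{2n},$$
which is the required lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:polygraph}]
Theorem \ref{Thm:cube} with $m=0$ and $i=1$ shows that $\Pro_n^{\otimes k}$ is not acyclic for $k\geqslant 3$ and
$n\geqslant 50$. Now apply Proposition \ref{Prop:free}.
\end{proof}

\end{document}
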